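\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pp}{\varphi}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof that Dynkin Quivers Give Linear Free Divisors}
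\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a vector space of dimension $n$ over an algebraically closed field $k$ of characteristic zero. For a hypersurface $D\subset X$, write $\Der(-\log D)$ for the $\mathcal O_X$-module of vector fields that are tangent to the smooth part of $D$.

\begin{definition}
We call $D$ a {\em linear free divisor} if $\Der(-\log D)$ is freely generated by vector fields whose coefficients are linear forms on $X$.
\end{definition}

\noindent The standard test for freeness is the following consequence of Cramer's rule.

\begin{proposition}[{\sc Saito's Criterion}, {\cite[1.8]{saito}}]\label{saito}
Suppose that the determinant of the coefficients of $\chi_1,\ldots,\chi_n\in\Der(-\log D)$ is a reduced equation of $D$. Then these vector fields freely generate $\Der(-\log D)$.\qed
\end{proposition}

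Buchweitz and Mond \cite[Corollary 5.5]{bm} proved that for every root $\vd$ of a Dynkin quiver $Q$, the complement $D$ of the open orbit in $\Rep(Q,\vd)$ is a linear free divisor. Their introduction states this more generally for a real Schur root of any quiver, subject to a condition on the degeneracies in codimension one. In either setting the group action supplies $n$ linear vector fields whose determinant $\Delta$ cuts out $D$. The whole difficulty is to show that $\Delta$ has no repeated factor.

The argument in \cite[Proposition 5.4]{bm} studies a general representation $V$ on a component of $D$. It first splits $V$ into two rigid indecomposable summands. It then computes $\Ext^1$ for the semi-universal deformation of $V$, by showing that the projections onto the summands do not lift to first order. Later, Granger, Mond and Schulze \cite[Theorem 2.1]{gms} published a criterion of Brion that applies to arbitrary groups. It requires each component to have a dense orbit whose isotropy group has identity component $k^*$, and it rests on the action of this $k^*$ on the normal line. The same paper rederives the Dynkin case from the existence of dense orbits \cite[Lemma 3.9, Theorem 3.13]{gms}. To run the original argument, or to apply Brion's criterion, one has to know the structure of $V$: its endomorphism ring must be $k\times k$ and not $k[\varepsilon]/(\varepsilon^2)$. The standard way to see this is through the uniqueness of the indecomposable representation belonging to a real root, due to Gabriel \cite{gabriel} for Dynkin quivers and to Kac \cite{kac} in general.

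Here we give a proof that needs neither the structure of $V$ nor any analysis of the directions normal to its orbit. A count of linear equations gives a nonzero morphism to $V$ from a representation $M$ in the open orbit. Its kernel puts $M$ in block triangular form, and scaling the off-diagonal block by $s$ moves $M$ along a straight line on which $\Delta$ is a monomial in $s$. At $s=0$ the line meets the given component, so the exponent bounds the multiplicity. The same count of linear equations bounds the exponent.

This is Proposition \ref{key}. It yields at once the result for arbitrary quivers, under a condition that is necessary and sufficient for $\Delta$ to be reduced (Corollary \ref{general}), and the Dynkin case (Corollary \ref{dynkin}). The only input from representation theory is that a Dynkin quiver has finitely many orbits in each dimension. Section \ref{tits}, which is optional, removes even that. The statements of the two corollaries are not new; what we contribute is the proof.

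Some of the ingredients are borrowed. Formula (\ref{weight}) below is a case of the formula for the weight of $\Delta$ in \cite[Lemma 6.6]{bm}, and we derive it again. The positivity of its exponent on subrepresentations of $M$ is one half of Schofield's characterisation of Schur roots \cite[Theorem 6.1]{schofield}, and the passage from subrepresentations to one-parameter subgroups is as in King \cite{king}. The dimension count in Section \ref{tits}, and the idea of applying it to the kernel and image of an endomorphism, also come from \cite{schofield}.

\section{Representations of Quivers}\label{background}

Let $Q$ be a finite quiver with nodes $Q_0$ and arrows $Q_1$, the arrow $\pp$ running from $t\pp$ to $h\pp$. The representations with dimension vector $\vd\in\mathbb N^{Q_0}$ form the vector space
$$\Rep(Q,\vd)=\prod_{\pp\in Q_1}\Hom_k\bigl(k^{\vd(t\pp)},k^{\vd(h\pp)}\bigr).$$
Their isomorphism classes are the orbits of the connected group $\Gl(Q,\vd)=\prod_x\Gl_{\vd(x)}(k)$, which acts by $(g\cdot V)(\pp)=g_{h\pp}V(\pp)g_{t\pp}^{-1}$. The {\em Euler form} and the {\em Tits form} are
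$$\la\va,\vb\ra=\sum_{x\in Q_0}\va(x)\vb(x)-\sum_{\pp\in Q_1}\va(t\pp)\vb(h\pp),\qquad q(\va)=\la\va,\va\ra .$$

Let $W$ and $V$ have dimension vectors $\va$ and $\vb$. A morphism $W\to V$ is a family of linear maps $\psi_x:W_x\to V_x$ with $\psi_{h\pp}W(\pp)=V(\pp)\psi_{t\pp}$ for all $\pp$. In this linear system the number of unknowns minus the number of equations is $\la\va,\vb\ra$, so
\begin{equation}\label{count}
\dim\Hom_Q(W,V)\ \ge\ \la\va,\vb\ra .
\end{equation}

\begin{definition}
The vector $\vd$ is a {\em real Schur root} if $q(\vd)=1$ and some $M\in\Rep(Q,\vd)$ has $\End_Q(M)=k$.\footnote{The second condition is equivalent to the indecomposability of the general representation \cite[2.7]{kr}, so these are the hypotheses of \cite[Proposition 5.1]{bm}.}
\end{definition}

We call $Q$ a {\em Dynkin quiver} if each connected component of its underlying graph is of type $A$, $D$ or $E$. Then $q$ is positive definite, and the {\em roots} of $Q$ are the $\vd\in\mathbb N^{Q_0}$ with $q(\vd)=1$.

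\begin{theorem}[Gabriel \cite{gabriel}]\label{gabriel}
A Dynkin quiver has finitely many indecomposable representations up to isomorphism, and their dimension vectors are its roots. In particular, each $\Rep(Q,\vd)$ consists of finitely many orbits.\qed
\end{theorem}

\section{The discriminant and its multiplicities}\label{main}

Let $Q$ be any finite quiver and suppose that $q(\vd)=1$. Put $X=\Rep(Q,\vd)$, $n=\dim X$ and $G=\Gl(Q,\vd)$, so that $\dim G=n+1$. Let $\gl$ be the Lie algebra of $G$ and $\pgl$ its quotient by the scalars. For $V\in X$, the infinitesimal action
$$\gl\to X,\qquad \xi\mapsto\xi\cdot V=\bigl(\xi_{h\pp}V(\pp)-V(\pp)\xi_{t\pp}\bigr)_{\pp\in Q_1},$$
has kernel $\End_Q(V)$. It induces a map $\pgl\to X$ between spaces of dimension $n$, whose determinant with respect to fixed bases we call $\Delta(V)$. The {\em discriminant} $D$ is the zero set of $\Delta$. The corank of this map is
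$$c(V)=\dim\End_Q(V)-1,$$
so $V\in D$ exactly when $V$ has a non-scalar endomorphism. The stabiliser of $V$ is open in $\End_Q(V)$, so $c(V)$ is also the codimension of the orbit of $V$. Since $G$ is connected, it preserves each irreducible component of $D$.

Given a decomposition $\vd=\va+\vb$ into dimension vectors, write $k^{\vd(x)}=k^{\va(x)}\oplus k^{\vb(x)}$ at each node. For $s\in k^*$ let $g_s\in G$ be multiplication by $s$ on the first summands and the identity on the second. It acts on the matrices making up an element of $X$, or of $\gl$, by
$$\begin{pmatrix}V_{11}&V_{12}\\ V_{21}&V_{22}\end{pmatrix}\longmapsto
\begin{pmatrix}V_{11}&sV_{12}\\ s^{-1}V_{21}&V_{22}\end{pmatrix}.$$
Counting the entries of the off-diagonal blocks, we find that its determinant is $1$ on $\gl$, hence on $\pgl$, and is $s^w$ on $X$, where
$$w=\sum_{\pp\in Q_1}\bigl(\vb(t\pp)\va(h\pp)-\va(t\pp)\vb(h\pp)\bigr)=\la\va,\vb\ra-\la\vb,\va\ra .$$
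As $\xi\cdot(g\cdot V)=g\cdot\bigl((\Ad(g^{-1})\xi)\cdot V\bigr)$, it follows that
\begin{equation}\label{weight}
\Delta(g_s\cdot V)=s^w\Delta(V)\qquad\text{for all }V\in X.
\end{equation}

\begin{proposition}\label{key}
Let $\vd$ be a real Schur root. Let $H$ be an irreducible component of $D$, whose reduced equation $f$ has multiplicity $m$ in $\Delta$, and let $V\in H$ lie on no other component. Then there are nonzero dimension vectors $\va,\vb$ with $\va+\vb=\vd$ such that $V$ has a subrepresentation of dimension vector $\vb$ and
$$m\ \le\ \la\va,\vb\ra-\la\vb,\va\ra\ \le\ 2c(V)-1 .$$
\end{proposition}

\begin{proof}
Choose $M\in X$ with $\Delta(M)\ne0$. Since $\la\vd,\vd\ra=1$, there is by (\ref{count}) a nonzero morphism $\psi:M\to V$. It is not an isomorphism, because $V\in D$. So the dimension vectors $\va$ of $\ker\psi$ and $\vb$ of $I=\im\psi$ are both nonzero, and they add up to $\vd$. Changing bases in $M$ and, independently, in $V$, we may assume that $\ker\psi$ consists of the first summands $k^{\va(x)}$ and that $I$ consists of the second summands $k^{\vb(x)}$. Then $M$ is block upper triangular, while $V$ belongs to the linear space $L\subset X$ of block lower triangular representations.

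On the line
$$M_s=\begin{pmatrix}M_{11}&sM_{12}\\0&M_{22}\end{pmatrix},\qquad s\in k,$$
formula (\ref{weight}) gives $\Delta(M_s)=s^w\Delta(M)$ for $s\neq0$. The representation $M_0$ is a nontrivial direct sum, so $\Delta(M_0)=0$, and hence $w>0$.

For $W\in L$ the entries of $g_s^{-1}\cdot W$ are polynomials in $s$. Thus $\Delta(g_s^{-1}\cdot W)=s^{-w}\Delta(W)$ is a polynomial in $s$, which forces $\Delta(W)=0$. So the irreducible set $L$ lies in a component of $D$, and this component is $H$ because $V\in L$. In particular $M_0\in H$. Therefore $s$ divides $f(M_s)$, and $s^m$ divides $\Delta(M_s)=s^w\Delta(M)$. This proves that $m\le w$.

Finally, $\Hom_Q(V/I,V)$ and $\Hom_Q(V,I)$ are subspaces of $\End_Q(V)$. Neither contains the identity, since $0\ne I\ne V$, so each has dimension at most $c(V)$. By (\ref{count}), both $\la\va,\vd\ra$ and $\la\vd,\vb\ra$ are at most $c(V)$, whence
$$w=\la\va,\vd\ra-\la\vd,\va\ra=\la\va,\vd\ra+\la\vd,\vb\ra-1\le 2c(V)-1 .$$
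This is the second inequality.
\end{proof}

\begin{corollary}\label{general}
Let $\vd$ be a real Schur root of a finite quiver. Then $\Delta$ is reduced if and only if each irreducible component of $D$ contains a dense orbit. In that case $D$ is a linear free divisor, and the vector fields $V\mapsto\xi\cdot V$, for $\xi$ in a basis of $\pgl$, form a basis of $\Der(-\log D)$.
\end{corollary}

\begin{proof}
If the orbit of $V$ is dense in the component $H$, then $V$ lies on no other component and $c(V)=1$. So $m=1$ by Proposition \ref{key}. Conversely, if $\Delta$ is reduced, each component contains a point $V$ at which $d\Delta\ne0$. The differential of the determinant vanishes at matrices of corank at least $2$, so $c(V)=1$, and the orbit of $V$ is dense in that component.

The $n$ vector fields in the statement are linear, they are tangent to $D$ because $G$ preserves $D$, and their determinant is $\Delta$. Now apply Saito's criterion.
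\end{proof}

\begin{corollary}[Buchweitz--Mond]\label{dynkin}
For every root $\vd$ of a Dynkin quiver $Q$, the polynomial $\Delta$ is nonzero and reduced, and $D\subset\Rep(Q,\vd)$ is a linear free divisor.
\end{corollary}

\begin{proof}
There are finitely many orbits, by Theorem \ref{gabriel}. One of them is therefore dense in $X$, and $c=0$ on it, so $\vd$ is a real Schur root. For the same reason each component of $D$ contains a dense orbit, and Corollary \ref{general} applies.
\end{proof}

\section{Doing without Gabriel's theorem}\label{tits}

The proof is complete. We now show that the first inequality of Proposition \ref{key} also gives Corollary \ref{dynkin} directly from the positivity of the Tits form, with no information about the orbits. We keep the notation of Section \ref{main}.

\begin{lemma}\label{dim}
Let $\vd=\va+\vb$. The representations in $X$ that have a subrepresentation of dimension vector $\vb$ form a set whose closure has dimension at most $n+\la\vb,\va\ra$.
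\end{lemma}

\begin{proof}
This set is the image of the action map $G\times L\to X$, where $L$ is again the space of block lower triangular representations. The block lower triangular subgroup $P\subset G$ acts freely on each fibre, by $(g,W)\mapsto(gp^{-1},p\cdot W)$. So the closure of the image has dimension at most
$$\dim L+\dim G-\dim P=n-\sum_{\pp\in Q_1}\vb(t\pp)\va(h\pp)+\sum_{x\in Q_0}\vb(x)\va(x),$$
which is $n+\la\vb,\va\ra$.
\end{proof}

\begin{proposition}\label{positive}
Suppose that $q(\vd)=1$, and that $q(\va)\ge1$ for every nonzero dimension vector $\va\le\vd$, as is the case when $Q$ is a Dynkin quiver. Then $\Delta$ is nonzero and reduced, and $D$ is a linear free divisor.
\end{proposition}

\begin{proof}
There are finitely many decompositions $\vd=\va+\vb$ into nonzero dimension vectors, and each satisfies
\begin{equation}\label{negative}
\la\va,\vb\ra+\la\vb,\va\ra=1-q(\va)-q(\vb)\le-1 .
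\end{equation}

Suppose that $\Delta=0$. Then every $V\in X$ has a non-scalar endomorphism, and after subtracting an eigenvalue we may take it to be nonzero and not invertible. Its kernel and image are subrepresentations whose dimension vectors $\va,\vb$ form such a decomposition. Some decomposition occurs for a dense set of $V$. Lemma \ref{dim}, applied to both $\va$ and $\vb$, then gives $\la\va,\vb\ra\ge0$ and $\la\vb,\va\ra\ge0$, contrary to (\ref{negative}). So $\Delta\neq0$, and $\vd$ is a real Schur root.

Now let $H$ be a component of $D$, of multiplicity $m$. Proposition \ref{key} attaches a decomposition to each $V$ in a dense open subset of $H$, and again some decomposition occurs for a dense set of $V\in H$. For this one, Lemma \ref{dim} gives $\la\vb,\va\ra\ge-1$, and then (\ref{negative}) gives $\la\va,\vb\ra\le0$. Hence $m\le\la\va,\vb\ra-\la\vb,\va\ra\le1$. Saito's criterion applies as before.
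\end{proof}

\section{Examples}

We follow the proof of Proposition \ref{key} in two cases taken from \cite[Section 7]{bm}.

\begin{example}
Let $Q$ have $r+1$ sources, $r\ge2$, each joined by one arrow to a single sink. Let $\vd$ be $1$ at the sources and $r$ at the sink. A representation is a matrix with columns $v_1,\ldots,v_{r+1}\in k^r$. Take $M=(e_1,\ldots,e_r,\sum e_i)$, and let $H$ be the component $\det(v_1,\ldots,v_r)=0$.

For general $V\in H$ there is a relation $\sum_{i\le r}\lambda_iv_i=0$, unique up to scale, and all $\lambda_i$ are nonzero. The morphism $\psi$ is $e_i\mapsto\lambda_iv_i$ at the sink, $\lambda_i$ at the $i$-th source for $i\le r$, and $0$ at the last source. So $\va$ is $1$ at the sink and at the last source, and $0$ elsewhere. We find $\la\va,\vb\ra=0$ and $\la\vb,\va\ra=-1$, so $w=1$ and $H$ has multiplicity one. Along the line $M_s$ the minor defining $H$ is multiplied by $s$, and the other maximal minors are constant.
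\end{example}

\begin{example}
Take $r=3$ and reverse the last arrow, so that a representation consists of three vectors $v_1,v_2,v_3\in k^3$ and a linear form $\ell$ on $k^3$. Let $M$ be given by $e_1,e_2,e_3$ and the sum of the coordinates, and let $H$ be the component $\det(v_1,v_2,v_3)=0$.

For general $V\in H$ the morphism $\psi$ is $e_i\mapsto v_i/\ell(v_i)$ at the central node, where it has rank $2$, and it is invertible at the four outer nodes. So $\va$ is $1$ at the centre and $0$ elsewhere. This time $\la\va,\vb\ra=1$ and $\la\vb,\va\ra=-1$, so $w=2$, which is the multiplicity found in \cite[Example 7.5]{bm}. The hypothesis of Proposition \ref{positive} fails here because $q(\vb)=0$.
\end{example}

\begin{thebibliography}{9}

\bibitem{bm} R.-O.~Buchweitz and D.~Mond, Linear free divisors and quiver representations, in {\it Singularities and Computer Algebra}, London Math. Soc. Lecture Notes 324, Cambridge University Press, 2006, 41--77. Numbering as in arXiv:math/0509221.

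\bibitem{gabriel} P.~Gabriel, Unzerlegbare Darstellungen I, Manuscripta Math. 6 (1972), 71--103.

\bibitem{gms} M.~Granger, D.~Mond and M.~Schulze, Free divisors in prehomogeneous vector spaces, Proc. London Math. Soc. (3) 102 (2011), 923--950. Numbering as in arXiv:0912.0626.

\bibitem{kac} V.~Kac, Infinite root systems, representations of graphs and invariant theory, Invent. Math. 56 (1980), 57--92.

\bibitem{king} A.~D.~King, Moduli of representations of finite dimensional algebras, Quart. J. Math. Oxford (2) 45 (1994), 515--530.

\bibitem{kr} H.~Kraft and Ch.~Riedtmann, Geometry of representations of quivers, in {\it Representations of Algebras, Durham 1985}, London Math. Soc. Lecture Notes 116, 1986, 109--146.

\bibitem{saito} K.~Saito, Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{schofield} A.~Schofield, General representations of quivers, Proc. London Math. Soc. (3) 65 (1992), 46--64.

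\end{thebibliography}
\end{document}
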